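\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cond}{Conditions}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Fi}{Fi}
\DeclareMathOperator{\Hi}{Hi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A uniform extension of Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study contour integrals
\[
\int_a^b \exp(-zp(t)+xr(t))q(t)dt
\]
with $z$ large, where $p(t)-p(a)$ and $r(t)$ vanish at $a$ to arbitrary real orders $\mu>\nu>0$. For $x=z^{\nu/\mu}$, Nemes expanded such integrals in terms of Fax\'en's integral. We obtain an expansion in terms of the same function that is uniform in a full complex disc $|x|\le\epsilon_0|z|$. Relative to the envelope of the leading term, the $N$th remainder is at most $C^{N+1}\Gamma(1+N/\mu)|z|^{-N/\mu}$, with $C$ independent of $N$, $z$ and $x$. In general only the value of $C$ can be improved. In the real case the expansion remains valid for as long as the exponent has a single non-degenerate global maximum. We also find the exact rate of growth of $x$ at which Nemes's expansion breaks down.
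\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Laplace's method describes the integral $\int_a^b e^{-zp(t)}q(t)dt$ for large $z$ through the behaviour of $p(t)$ and $q(t)$ near a minimum of $p(t)$. Complete expansions for a minimum at the endpoint $a$ are due to Erd\'elyi \cite{Erdelyi} for real integrals and to Olver \cite{Olver70} for contour integrals. In problems with a transition, a second parameter enters the exponent, and one meets
\begin{equation}\label{I}
I(z,x):=\int_a^b\exp(-zp(t)+xr(t))q(t)dt .
\end{equation}
Suppose that $p(t)-p(a)$, $r(t)$ and $q(t)$ behave at $a$ like $p_0(t-a)^\mu$, $r_0(t-a)^\nu$ and $q_0(t-a)^{\lambda-1}$, with $\mu>\nu$. Olver \cite[Ch.~9]{Olver74} found the leading term of $I(z,z^\sigma)$ in the real case for $\sigma\le\nu/\mu$. At $\sigma=\nu/\mu$ it involves Fax\'en's integral
\[
\Fi(\alpha,\beta;X):=\int_0^{+\infty}\exp(-t+Xt^\alpha)t^{\beta-1}dt\qquad(0\le\alpha<1,\ \Re(\beta)>0).
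\]
Nemes \cite[Theorem 1.1]{Nemes20}, justifying formal work of Dingle \cite{Dingle}, proved for contour integrals that
\begin{equation}\label{nemes}
I(z,z^{\nu/\mu})\sim e^{-zp(a)}\sum_{n=0}^\infty\frac1{z^{(n+\lambda)/\mu}}\sum_{m=0}^nf_{n,m}\Fi\left(\frac\nu\mu,\frac{n+\lambda+m\nu}\mu;\frac{r_0}{p_0^{\nu/\mu}}\right)
\end{equation}
with computable constants $f_{n,m}$. In the terminology of \cite{Nemes24}, this expansion is transitional rather than uniform: it describes a neighbourhood of $x/z=0$ that shrinks as $z$ grows. It gives no information when $\sigma>\nu/\mu$.

Uniform expansions are classically obtained by the method of Chester, Friedman and Ursell \cite{CFU}, which maps the exponent to a polynomial with the same critical values. For $\mu=2$, $\nu=1$ this is Bleistein's expansion in parabolic cylinder functions \cite{Bleistein66}. For other integers $\mu$ and $\nu$, the theory of Bleistein \cite{Bleistein67} and Ursell \cite{Ursell72} leads in general to special functions of $\mu-\nu$ variables, one for each saddle point that approaches $a$. For irrational exponents there is in general no polynomial model, and infinitely many saddle points approach $a$ on the Riemann surface of the integrand. We know of no uniform expansion in this generality.

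We show that Fax\'en's integral suffices for all real $\mu>\nu>0$ and all complex $x$ with $|x|\le\epsilon_0|z|$. The reason is that, whatever the phase of $x$, at most one of the saddle points matters. We match the critical value of this point only. The resulting change of variables is in general singular at the other saddle points, but the terms that it produces can still be written as finite sums of Fax\'en integrals.

Let $\mathscr P$ be the path of integration in \eqref{I}, let $\varpi$ be the limit of $\arg(t-a)$ as $t\to a$ along $\mathscr P$, and put
\[
\theta=\arg z,\qquad \widetilde p(t)=\Re\left(e^{i\theta}p(t)-e^{i\theta}p(a)\right).
\]
We work under the following hypotheses.

\begin{cond}\label{cond}
\begin{enumerate}[(i)]
\item The functions $p$, $q$, $r$ do not depend on $z$ or $x$, and are single-valued and analytic in a domain $\mathbf T$.
\item The contour $\mathscr P$ is fixed and lies in $\mathbf T$, except possibly for its ends. The end $a$ is finite.
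\item Near $a$ there are convergent expansions
\[
p(t)=p(a)+\sum_{n=0}^\infty p_n(t-a)^{n+\mu},\quad q(t)=\sum_{n=0}^\infty q_n(t-a)^{n+\lambda-1},\quad r(t)=\sum_{n=0}^\infty r_n(t-a)^{n+\nu},
\]
with $p_0r_0\ne0$, $\mu>\nu>0$ and $\Re(\lambda)>0$. The powers are fixed by $\arg(t-a)\to\varpi$.
\item We have $\theta_1\le\theta\le\theta_2$, where $\theta_2-\theta_1<\pi$. For some $Z>0$, the integral $\int e^{-Z\widetilde p(t)}|q(t)dt|$ converges at $b$, uniformly in $\theta$.
\item The function $\widetilde p(t)$ is positive at interior points of $\mathscr P$ and stays away from zero as $t\to b$, uniformly in $\theta$.
\item We have $r(t)=\cO(\widetilde p(t))$ as $t\to b$, uniformly in $\theta$.
\end{enumerate}
\end{cond}

Apart from the requirements $r_0\ne0$ and $\nu>0$, these follow from Conditions 1.1 of \cite{Nemes20}, after an increase of $Z$. The excluded cases either reduce to the present one or are elementary; see Appendix \ref{appC}.

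We write
\[
\alpha=\nu/\mu,\qquad\kappa=\mu-\nu,\qquad\ell=\Re(\lambda).
\]
As in \cite{Olver70,Nemes20}, choose $\arg p_0$ so that $|\arg p_0+\theta+\mu\varpi|\le\pi/2$, and introduce the local coordinate $w=p_0^{1/\mu}(t-a)(1+\cdots)$. Then
\[
p(t)-p(a)=w^\mu,\qquad r(t)=r_0p_0^{-\alpha}w^\nu R(w),\qquad q(t)dt=w^{\lambda-1}Q(w)dw,
\]
where the first equation defines $w$, the functions $R$ and $Q$ are analytic at $0$, $R(0)=1$ and $Q(0)=q_0p_0^{-\lambda/\mu}$. The equations
\begin{equation}\label{Y}
s=\omega\left(\frac{R(\omega)-\omega R'(\omega)/\kappa}{R(\omega)+\omega R'(\omega)/\nu}\right)^{1/\mu},\qquad Y(s)=\frac{(\omega/s)^\kappa}{R(\omega)+\omega R'(\omega)/\nu}
\end{equation}
define analytic functions $\omega=s+\cO(s^2)$ and $Y(s)=1+\cO(s)$ near $s=0$. Here and below, powers of quantities close to $1$ are principal. For small $|x/z|$ we put
\[
X_0=r_0p_0^{-\alpha}xz^{-\alpha}\quad(|\arg X_0|\le\pi),\qquad\xi_0=(\alpha X_0)^{1/\kappa},\qquad s_0=z^{-1/\mu}\xi_0,
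\]
and define a small number $s$, together with $\xi$ and $X$, by
\begin{equation}\label{X}
sY(s)^{1/\kappa}=s_0,\qquad\xi=z^{1/\mu}s,\qquad X=\frac{\xi^\kappa}\alpha=\frac{X_0}{Y(s)}.
\end{equation}
The phases are those dictated by these formulae, and are not reduced modulo $2\pi$. Note that $|s|$ is comparable with $|x/z|^{1/\kappa}$. The point of these definitions is that the function
\[
\phi(w):=p(t)-p(a)-\frac xzr(t)=w^\mu-\alpha^{-1}s^\kappa Y(s)w^\nu R(w)
\]
satisfies, by direct substitution,
\begin{equation}\label{crit}
\phi'(\omega)=0,\qquad\phi(\omega)=-\frac\kappa\nu s^\mu .
\end{equation}
Thus $\phi$ has the same critical value at $\omega$ as $u^\mu-\alpha^{-1}s^\kappa u^\nu$ has at $u=s$.

Let $f_{n,j,m}$ be the coefficient of $w^js^{n-j}$ in $Q(w)(Y(s)R(w)-1)^m/(\mu\,m!)$. For instance,
\[
f_{0,0,0}=\frac{Q(0)}\mu,\quad f_{1,0,0}=0,\quad f_{1,1,0}=\frac{Q'(0)}\mu,\quad f_{1,1,1}=-f_{1,0,1}=\frac{Q(0)R'(0)}\mu .
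\]
We set
\begin{equation}\label{T}
T_n=\frac1{z^{(n+\lambda)/\mu}}\sum_{j=0}^n\sum_{m=0}^nf_{n,j,m}\,\xi^{n-j}X^m\Fi\left(\alpha,\frac{j+\lambda+m\nu}\mu;X\right).
\end{equation}
We also need the finite subset
\[
\mathbf G_N=\{j+m\kappa:\ j+m\kappa<\alpha N\}\cup\{\alpha N+j\kappa/2:\ j<2N/\mu\}
\]
of $[0,N)$, where $j$ and $m$ run over the non-negative integers. Errors are measured by the envelope
\[
\cE(\xi)=(1+|\xi|)^{-\kappa\ell/\nu}+(1+|\xi|)^{\ell-\mu/2}\left|e^{\kappa\xi^\mu/\nu}\right|,
\]
in which the second term is omitted when $|\arg\xi|>\pi/\mu$.

\begin{theorem}\label{thm1}
Assume Conditions \ref{cond}. There are positive constants $\epsilon_0$, $Z_0$, $C$, and functions $A_{N,\gamma}(s)$, all analytic in one disc about $s=0$, with the following property. Put
\[
V_N=\frac1{z^{(N+\lambda)/\mu}}\sum_{\gamma\in\mathbf G_N}A_{N,\gamma}(s)\,\xi^{N-\gamma}\Fi\left(\alpha,\frac{\gamma+\lambda}\mu;X\right).
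\]
Then
\begin{equation}\label{main}
\left|e^{zp(a)}I(z,x)-\sum_{n=0}^{N-1}T_n-V_N\right|\le C^{N+1}\,\Gamma\left(1+\frac N\mu\right)\frac{\cE(\xi)}{|z|^{(N+\ell)/\mu}}
\end{equation}
for every integer $N\ge0$, every $z$ with $|z|\ge Z_0$ and $\theta_1\le\arg z\le\theta_2$, and every complex $x$ with $|x|\le\epsilon_0|z|$. The functions $A_{N,\gamma}$ are given by \eqref{P} and \eqref{A} below.
\end{theorem}

\paragraph{\emph{Remarks}}
\begin{enumerate}
\item The two terms of $\cE(\xi)$ are the sizes of the algebraic and exponential parts of $\Fi(\alpha,\lambda/\mu;X)$ for large $X$; see \cite{Wright}. So \eqref{main} is in effect a bound for the relative error, away from the zeros of the leading term.
\item The series $\sum_n(T_n+V_{n+1}-V_n)$ is therefore an asymptotic expansion that gains a factor $|z|^{-1/\mu}$ at each step, uniformly for $|x|\le\epsilon_0|z|$. If $N$ is a suitable small multiple of $|z|$, the right-hand side of \eqref{main} is $\cO(e^{-c|z|}\cE(\xi))$ with $c>0$.
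\item At $x=0$ we have $V_N=0$ and $T_n=Q^{(n)}(0)\Gamma((n+\lambda)/\mu)z^{-(n+\lambda)/\mu}/(\mu\,n!)$. Since $Q$ need not be entire, neither the power of $|z|$ nor the factorial order in \eqref{main} can be lowered in general.
\item A restriction on $x/z$ that depends on the whole path is unavoidable. Take $p=t^2$, $r=t+t^3$, $q=1$ on $(0,b)$. For any fixed $x/z>0$, the endpoint $b$ dominates once $b$ is large enough.
\end{enumerate}

If $x=o(z)$, the term $V_N$ can be dropped, and only the explicit constants $f_{n,j,m}$ are needed. This extends the results of Olver and Nemes to every $\sigma<1$.

\begin{cor}\label{cor1}
In the setting of Theorem \ref{thm1}, and with a larger constant $C$,
\[
\left|e^{zp(a)}I(z,x)-\sum_{n=0}^{N-1}T_n\right|\le C^{N+1}\left(\left|\frac xz\right|^{N/\kappa}+\frac{\Gamma(1+N/\mu)}{|z|^{N/\mu}}\right)\frac{\cE(\xi)}{|z|^{\ell/\mu}}.
\]
In particular, $e^{-zp(a)}\sum_nT_n$ is an asymptotic expansion of $I(z,z^\sigma)$ for each $\sigma<1$.
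\end{cor}

For integer exponents, $\mu$ Fax\'en integrals of a single argument suffice to all orders. The next statement is a uniform counterpart of \cite[Corollary 1.1]{Nemes20}, where $\nu=1$.

\begin{cor}\label{cor2}
Assume also that $\mu$ and $\nu$ are integers. For each fixed $N\ge1$, uniformly for $|x|\le\epsilon_0|z|$,
\[
I(z,x)=\frac{e^{-zp(a)}}{z^{\lambda/\mu}}\left(\sum_{j=0}^{\mu-1}\widetilde f_{N,j}\Fi\left(\alpha,\frac{j+\lambda}\mu;X\right)+\cO\left(\frac{\cE(\xi)}{|z|^{N/\mu}}\right)\right),
\]
where the $\widetilde f_{N,j}$ are polynomials in $z^{-1/\mu}$ and $\xi$ with coefficients analytic in $s$. For $N=1$ one can take $\widetilde f_{1,0}=A/\mu$, $\widetilde f_{1,1}=(B-A)/(\mu\xi)$ and $\widetilde f_{1,j}=0$ for $j\ge2$, where
\begin{equation}\label{AB}
A=Q(0)Y(s)^{-\lambda/\nu},\qquad B=Q(\omega)\left(\frac\omega s\right)^{\lambda-1}\left(\frac{\mu\kappa s^{\mu-2}}{\phi''(\omega)}\right)^{1/2}.
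\end{equation}
\end{cor}

For real integrals, $x/z$ need not be small. The expansion persists for as long as the saddle point is non-degenerate and has no competitor. Continuation of this kind was studied for Airy-type expansions by Ursell \cite{Ursell65}.

\begin{theorem}\label{thm2}
Assume Conditions \ref{cond}, with $\mathscr P$ a real interval, $\theta=\varpi=0$, $p$ and $r$ real on $(a,b)$, and $r_0>0$. Let $\epsilon_1>0$. Suppose that, for each $\epsilon\in(0,\epsilon_1]$, the function $\phi_\epsilon=p-p(a)-\epsilon r$ attains its minimum over $(a,b)$ at a single point $t_\epsilon$, with
\[
\phi_\epsilon''(t_\epsilon)>0,\qquad\liminf_{t\to b}\phi_\epsilon(t)>\phi_\epsilon(t_\epsilon).
\]
Suppose also that $\int_a^be^{-Z\phi_{\epsilon_1}(t)}|q(t)|dt$ converges. Define $s=s(\epsilon)>0$ by $\phi_\epsilon(t_\epsilon)=-\kappa s^\mu/\nu$. Then the $A_{N,\gamma}$ continue analytically along $[0,s(\epsilon_1)]$. With $s=s(x/z)$, $\xi=z^{1/\mu}s$, $X=\xi^\kappa/\alpha$ and suitable $C$ and $Z_0$, the bound \eqref{main} holds for $0\le x\le\epsilon_1z$.
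\end{theorem}

Our last result shows when the passage from $X_0$ to $X$ becomes necessary. If $r$ is replaced by $xz^{-\alpha}r$, the $n$th term of the series in \eqref{nemes} becomes
\[
T_n^0=\frac1{z^{(n+\lambda)/\mu}}\sum_{m=0}^nf_{n,n,m}X_0^m\Fi\left(\alpha,\frac{n+\lambda+m\nu}\mu;X_0\right).
\]
When $R\equiv1$ this equals $T_n$. Otherwise there is a threshold.

\begin{theorem}\label{thm3}
Assume Conditions \ref{cond}. Let $R(w)=1+R_kw^k+\cdots$ with $k\ge1$ and $R_k\ne0$, and put
\[
\sigma_*=\frac{\nu+k}{\mu+k},\qquad\vartheta=\frac{(1+|\xi_0|)^{1+\mu/k}}{|z|^{1/\mu}}.
\]
For each fixed $N$, uniformly for $|x|\le|z|^{\sigma_*}$ as $|z|\to+\infty$,
\begin{equation}\label{old}
e^{zp(a)}I(z,x)=\sum_{n=0}^{N-1}T_n^0+\cO\left(\vartheta^N|z|^{-\ell/\mu}\cE(\xi_0)\right).
\end{equation}
Here $\vartheta\to0$ exactly when $x=o(|z|^{\sigma_*})$. This range is sharp. Let $q_0\ne0$, and let $z\to\infty$ along a ray with $X_0>0$ and with $|x|/|z|^{\sigma_*}$ a positive constant. Then $zs_0^{\mu+k}$ is a non-zero constant, and
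\[
e^{zp(a)}I(z,x)/T_0^0\to\exp\left(\alpha^{-1}R_kzs_0^{\mu+k}\right).
\]
\end{theorem}

Theorem \ref{thm1} is proved in Section \ref{sec2}, with two technical estimates deferred to Appendices \ref{appA} and \ref{appB}. The corollaries are proved in Section \ref{sec3}, and the other two theorems in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} contains examples, and Section \ref{sec7} records what remains open.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

The letters $C$ and $c$ denote positive constants, independent of $N$, $z$ and $x$, which may change from line to line. We assume $x\ne0$; the case $x=0$ follows by continuity. We take $\epsilon_0$ so small that
\begin{equation}\label{argX}
|\arg X|\le\pi+(1-\alpha)\pi/4 .
\end{equation}
It is convenient to use a logarithmic variable. Put $\Lambda=\xi^\mu=zs^\mu$ and
\[
\Phi(v,s)=e^{\mu v}-\alpha^{-1}e^{\nu v}Y(s)R(se^v),\qquad\Psi(v)=\Phi(v,0)=e^{\mu v}-\alpha^{-1}e^{\nu v},
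\]
so that $z\phi(se^v)=\Lambda\Phi(v,s)$. The critical points of $\Psi$ are the integer multiples of $2\pi i/\kappa$. We have $\Psi(0)=-\kappa/\nu$ and $\Psi''(0)=\mu\kappa$. The strip
\[
\mathbf S=\{v:|\Im(v)|<3\pi/(2\kappa)\}
\]
contains only the critical point $v=0$. The weight
\[
H(v)=|e^v|^\nu(1+|e^v|)^\kappa\min(1,|v|)^2
\]
vanishes there and at the endpoint $\Re(v)=-\infty$. It satisfies
\begin{equation}\label{H}
H(v)\ge|e^v|^\mu\quad(\Re(v)\ge1),\qquad1+|e^v|\le C\left(1+H(v)^{1/\mu}\right)\quad(v\in\mathbb C).
\end{equation}
The first lemma, proved in Appendix \ref{appA}, shows that we never have to leave $\mathbf S$.

\begin{lemma}\label{paths}
There are constants $\delta,c_*,C>0$ with the following property. For every $\xi\ne0$ subject to \eqref{argX}, there is a contour $\mathscr C\subset\mathbf S$, which is a graph over the real axis, such that
\begin{gather}
|\arg\Lambda+\mu\Im(v)|\le\pi/2-\delta\qquad(v\in\mathscr C,\ \Re(v)\ge1),\label{valley}\\
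\int_{\mathscr C}\left|e^{-\Lambda\Psi(v)}\right|e^{c_*|\Lambda|H(v)}|\xi e^v|^\ell\,|dv|\le C\cE(\xi).\label{weight}
\end{gather}
\end{lemma}

For a function $f$ on $\mathscr C$, write
\[
\cL[f]=s^\lambda\int_{\mathscr C}e^{-\Lambda\Psi(v)+\lambda v}f(v)dv .
\]
The substitution $t=\Lambda e^{\mu v}$, together with \eqref{valley} and Cauchy's theorem, gives
\begin{equation}\label{mono}
\cL[e^{\gamma v}]=\frac{\xi^{-\gamma}}{\mu z^{\lambda/\mu}}\Fi\left(\alpha,\frac{\gamma+\lambda}\mu;X\right)\qquad(\gamma\ge0).
\end{equation}
All phases are bounded, so $|s^\lambda e^{\lambda v}|\le C|z|^{-\ell/\mu}|\xi e^v|^\ell$. Moreover,
\begin{equation}\label{gamma}
y^\beta\le\Gamma(1+\beta)e^y\qquad(y,\beta\ge0),
\end{equation}
because $\Gamma(1+\beta)\ge\int_y^{+\infty}t^\beta e^{-t}dt$. Taking $y=c_*|\Lambda|H$ and using \eqref{weight}, we find that
\begin{equation}\label{key}
|f|\le|s|^NH^{N/\mu}\text{ on }\mathscr C\quad\Longrightarrow\quad|\cL[f]|\le C^{N+1}\Gamma\left(1+\frac N\mu\right)\frac{\cE(\xi)}{|z|^{(N+\ell)/\mu}}.
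\end{equation}

Next we transform $\Phi$ into $\Psi$ within the strip. In the following lemma $s$ is an independent complex variable.

\begin{lemma}\label{normal}
For some $\rho>0$ there is a function $U(v,s)$, analytic for $v\in\mathbf S$ and $|s|(1+|e^v|)\le\rho$, such that
\[
\Phi(v+U,s)=\Psi(v),\qquad|U|+|\partial_vU|\le C|s|(1+|e^v|).
\]
When $|e^{\kappa v}|\le1/2$, we have $U=U_0(se^v,s,e^{\kappa v})$, where $U_0(u,s,y)$ is analytic for $|u|,|s|\le\rho$ and $|y|\le1/2$.
\end{lemma}

\begin{proof}
By \eqref{crit}, for small $s$ the function $\Phi(\cdot,s)$ has a non-degenerate critical point at $\log(\omega/s)=\cO(s)$, with critical value $\Psi(0)$. Hence $\Phi(v,s)-\Psi(0)=W(v,s)^2$, where $W$ is analytic near $(0,0)$ and $\partial_vW(0,0)\ne0$. The implicit function theorem, applied to $W(v+U,s)=W(v,0)$, gives an analytic solution $U=\cO(s)$ in a disc $|v|<2\delta_0$.

For the remaining $v$, put $u=se^v$ and $y=e^{\kappa v}$. After division by $e^{\nu v}(y-1)$, the equation $\Phi(v+U,s)=\Psi(v)$ reads
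\begin{equation}\label{implicit}
\frac{y(e^{\mu U}-1)-\alpha^{-1}\left(e^{\nu U}Y(s)R(ue^U)-1\right)}{y-1}=0 .
\end{equation}
Regard $u$, $s$, $y$ as independent. The left-hand side is analytic in $y$ on the Riemann sphere with the point $1$ removed. At $U=u=s=0$ it vanishes, and its $U$-derivative equals $\mu$. Let $y$ range over a compact subset of the punctured sphere. For small $u$ and $s$, there is then exactly one root $U_0(u,s,y)$ in a fixed small disc about $0$. It is analytic, and $U_0=\cO(|u|+|s|)$.

Choose the compact set to contain the disc $|y|\le1/2$ and all values $e^{\kappa v}$ with $|v|\ge\delta_0$ and $|\Im(v)|\le7\pi/(4\kappa)$. By uniqueness, the two solutions agree for $\delta_0<|v|<2\delta_0$ when $s$ is small. This defines $U$ on a strip wider than $\mathbf S$. After a reduction of $\rho$, Cauchy's inequality gives the bound for $\partial_vU$.
\end{proof}

Under the substitution $w=se^{v+U}$, we have $w^{\lambda-1}Q(w)dw=s^\lambda e^{\lambda v}g(v,s)dv$, where
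\[
g(v,s):=e^{\lambda U}Q(se^{v+U})(1+\partial_vU)=\sum_{n=0}^\infty g_n(v)s^n .
\]
If $\rho$ is small, $g$ is bounded on the domain of Lemma \ref{normal}. For $|e^{\kappa v}|\le1/2$ it is a bounded analytic function of $(u,s,y)$, since $\partial_v=u\partial_u+\kappa y\partial_y$. Cauchy's inequalities therefore give
\begin{gather}
|g_n(v)|\le C\rho^{-n}(1+|e^v|)^n\qquad(v\in\mathbf S),\label{gn}\\
g_n(v)=\sum_{j=0}^n\sum_{m=0}^\infty g_{n,j,m}e^{(j+m\kappa)v},\quad|g_{n,j,m}|\le C\rho^{-n}2^m\qquad(|e^{\kappa v}|<1/2).\label{gnjm}
\end{gather}

We now localise the integral. Fix $\rho_1\le\rho/4$ so small that the coordinate $w$ and the functions $Q$, $R$ are defined for $|w|\le e\rho_1$, and that
\begin{equation}\label{smallU}
|U|\le\min(1,\delta/(2\mu))\quad\text{whenever}\quad|s|(1+|e^v|)\le2\rho_1 .
\end{equation}
Fix an interior point $t_1$ of $\mathscr P$ such that the arc from $a$ to $t_1$ lies in the coordinate disc $|w|\le\rho_1$. Take $\epsilon_0$ so small that $|s|\le\rho_1/e$. Let $\mathscr C'$ be the part of $\mathscr C$ on which $|se^v|\le\rho_1$, and put $\widetilde g=g$ on $\mathscr C'$ and $\widetilde g=0$ on the rest of $\mathscr C$. We claim that, if $\epsilon_0$ is small enough,
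\begin{equation}\label{local}
e^{zp(a)}I(z,x)=\cL[\widetilde g]+\cO(e^{-c|z|}).
\end{equation}

Between $t_1$ and $b$, Conditions (v) and (vi) give $\widetilde p\ge c$ and $|xr|\le|z|\widetilde p/2$. The integrand of $e^{zp(a)}I$ is thus bounded there by $e^{-c(|z|/2-Z)}e^{-Z\widetilde p}|q|$ for $|z|\ge2Z$. By Condition (iv), this part contributes $\cO(e^{-c|z|})$.

The rest is the integral of $e^{-z\phi(w)}w^{\lambda-1}Q(w)$ from $0$ to $w_1=w(t_1)$, on the Riemann surface of $\log w$. By Condition (v) and the choice of $\arg p_0$, we have $|\theta+\mu\arg w|<\pi/2$ along this path. By compactness in $\theta$, $|\theta+\mu\arg w_1|\le\pi/2-c$. On the other hand, $\cL[\widetilde g]$ is the integral of the same function along the image of $\mathscr C'$ under $w=se^{v+U}$. This image runs from $0$ to a point $w_2$. By \eqref{valley} and \eqref{smallU}, $\rho_1/e\le|w_2|\le e\rho_1$ and $|\theta+\mu\arg w_2|\le\pi/2-\delta/2$. The phase of $w$ is bounded on both paths, and $\ell>0$. By Cauchy's theorem, the two integrals differ by the integral from $w_1$ to $w_2$ along a segment in the variable $\log w$. On that segment
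\[
\Re(z\phi(w))\ge c|z|-C|x|\ge c|z|/2
\]
for small $\epsilon_0$. This proves \eqref{local}.

The functions $g_n$ are in general singular at the other critical points of $\Psi$, so they are not finite sums of exponentials. Their integrals can nevertheless be evaluated.

\begin{lemma}\label{terms}
For every $n\ge0$, $\cL[s^ng_n]=T_n$.
\end{lemma}

\begin{proof}
Keep $\Lambda$ and $\mathscr C$ fixed. Let $v_1\in\mathscr C$ have large real part, and let $\tau$ be a complex variable with $|\tau|\le\rho_1/(1+|e^{v_1}|)$. By Lemma \ref{normal} and Cauchy's theorem,
\[
\int_{-\infty}^{v_1}e^{-\Lambda\Psi(v)+\lambda v}g(v,\tau)dv=\left(\int_{-\infty}^{v_1}+\int_{v_1}^{v_1+U(v_1,\tau)}\right)e^{-\Lambda\Phi(v,\tau)+\lambda v}Q(\tau e^v)dv .
\]
The integrals up to $v_1$ follow $\mathscr C$, and the last one follows a segment. All three are analytic in $\tau$. By \eqref{valley} and \eqref{smallU}, the last is $\cO(|e^{v_1}|^\ell\exp(-c|\Lambda||e^{v_1}|^\mu))$. By Cauchy's inequality, its coefficient of $\tau^n$ tends to zero as $\Re(v_1)\to+\infty$. Furthermore,
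\[
e^{-\Lambda\Phi(v,\tau)}=e^{-\Lambda\Psi(v)}\exp\left(\alpha^{-1}\Lambda e^{\nu v}\left(Y(\tau)R(\tau e^v)-1\right)\right).
\]
Comparing coefficients of $\tau^n$ and passing to the limit, we obtain
\[
\cL[g_n]=\mu\sum_{j=0}^n\sum_{m=0}^nf_{n,j,m}(\Lambda/\alpha)^m\cL[e^{(j+m\nu)v}].
\]
It remains to use \eqref{mono}, $\Lambda\xi^{-\nu}/\alpha=X$ and $s=\xi z^{-1/\mu}$.
\end{proof}

It remains to deal with the tail
\[
\widehat g_N(v,s):=\sum_{n=N}^\infty g_n(v)s^{n-N}.
\]
Let $|s|\le\rho/8$, and fix $D$ with $e^{-D}\le1/2$ and $e^{-\kappa D}\le1/4$. By \eqref{gn},
\begin{equation}\label{tail1}
|\widehat g_N|\le C^{N+1}(1+|e^v|)^N\qquad(v\in\mathbf S,\ |s|(1+|e^v|)\le\rho/2).
\end{equation}
By \eqref{gnjm}, the analytic functions $a_{j,m}(s)=\sum_{n\ge\max(N,j)}g_{n,j,m}s^{n-N}$ are bounded by $C\rho^{-N}2^m$. Hence
\begin{equation}\label{tail2}
\widehat g_N=\sum_{j,m\ge0}a_{j,m}(s)e^{(j+m\kappa)v}\quad(\Re(v)\le-D),\qquad\sum_{j,m\ge0}|a_{j,m}(s)|e^{-(j+m\kappa)D}\le C^{N+1}.
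\end{equation}

We interpolate $\widehat g_N$ at the endpoint and at the saddle point, in the spirit of \cite{Bleistein66} and of the two-point Taylor expansions of \cite{LT}. Given $h>0$, $K\ge0$ and an integer $L\ge0$, put
\begin{equation}\label{P}
P^0=\sum_{j+m\kappa<K}a_{j,m}(s)e^{(j+m\kappa)v},\qquad P_N=P^0+e^{Kv}\sum_{j=0}^{L-1}d_j(s)(e^{hv}-1)^j,
\end{equation}
where $\sum_jd_j(s)(e^{hv}-1)^j$ is the expansion of $e^{-Kv}(\widehat g_N-P^0)$ at $v=0$. The $d_j(s)$ are analytic for $|s|\le\rho/8$. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{interp}
Let $h$ be fixed, $K\le N$ and $K+(L-1)h\le N$. Then $|P_N|\le C^{N+1}(1+|e^v|)^N$ for all $v$, and
\[
|\widehat g_N-P_N|\le C^{N+1}|e^v|^K(1+|e^v|)^{N-K}\min(1,|v|)^L
\]
in the region specified in \eqref{tail1}.
\end{lemma}

Choose $K=\alpha N$, $L=\lceil2N/\mu\rceil$ and $h=\kappa/2$. Then $K+(L-1)h<\alpha N+\kappa N/\mu=N$, so the lemma applies. The exponents in $P_N$ belong to $\mathbf G_N$, and we define the $A_{N,\gamma}$ by
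\begin{equation}\label{A}
P_N=\mu\sum_{\gamma\in\mathbf G_N}A_{N,\gamma}(s)e^{\gamma v}.
\end{equation}
By \eqref{mono}, $\cL[s^NP_N]=V_N$. Put
\begin{equation}\label{EN}
E_N=\widetilde g-\sum_{n=0}^{N-1}s^ng_n-s^NP_N .
\end{equation}
By \eqref{local} and Lemma \ref{terms}, the difference on the left-hand side of \eqref{main} is $\cL[E_N]+\cO(e^{-c|z|})$.

On $\mathscr C'$ we have $E_N=s^N(\widehat g_N-P_N)$, and Lemma \ref{interp} gives
\[
|E_N|\le C^{N+1}|s|^NH^{N/\mu}.
\]
On the rest of $\mathscr C$ we have $\widetilde g=0$, $|se^v|\ge\rho_1$ and $\Re(v)\ge1$. There \eqref{gn} and the bound for $P_N$ give $|E_N|\le C^{N+1}|se^v|^N$, and the same estimate follows from \eqref{H}. By \eqref{key}, $\cL[E_N]$ satisfies the bound in \eqref{main}.

Finally, $|\xi|\le C|z|^{1/\mu}$, so $|z|^{-\ell/\mu}\cE(\xi)$ is bounded below by a fixed negative power of $|z|$, and hence by a multiple of $e^{-c|z|/2}$. By \eqref{gamma}, $e^{-c|z|/2}\le C^N\Gamma(1+N/\mu)|z|^{-N/\mu}$. So the term $\cO(e^{-c|z|})$ satisfies the bound in \eqref{main} as well, and the theorem is proved.

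\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{sec3}

By Lemma \ref{interp} and \eqref{H}, $|s^NP_N|\le C^{N+1}|s|^N(1+H^{N/\mu})$. We apply \eqref{key} with the exponents $0$ and $N$, and recall that $|s|\le C|x/z|^{1/\kappa}$. This shows that $V_N=\cL[s^NP_N]$ obeys the bound of Corollary \ref{cor1}, which therefore follows from \eqref{main}.

Now let $\mu$ and $\nu$ be integers. Put $h=1$, $K=\lceil\alpha N\rceil$, $L=\lceil2N/\mu\rceil$ and $M=\max(N,K+L-1)$. Form $P_M$ and $E_M$ with these parameters. On $\mathscr C'$, Lemma \ref{interp} gives
\[
E_M=\cO\left(|s|^NH^{N/\mu}\left(|s|(1+|e^v|)\right)^{M-N}\right)=\cO\left(|s|^NH^{N/\mu}\right).
\]
On the rest of $\mathscr C$, we have $E_M=\cO(|s|^MH^{M/\mu})$ as before. Hence, by \eqref{local} and \eqref{key},
\[
e^{zp(a)}I(z,x)=\sum_{n=0}^{M-1}T_n+\cL[s^MP_M]+\cO\left(|z|^{-(N+\ell)/\mu}\cE(\xi)\right).
\]
Here $P_M$ is a polynomial in $e^v$ of degree at most $M$. So only the functions $F_j=\Fi(\alpha,(j+\lambda)/\mu;X)$ with integers $j\ge0$ occur, and their coefficients have the stated form. Integration by parts gives
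\[
F_{j+\mu}=\frac{j+\lambda}\mu F_j+\xi^\kappa F_{j+\nu},
\]
which reduces all of them to $F_0,\dots,F_{\mu-1}$.

For $N=1$ we have $K=L=M=1$. Then $g_0+sP_1=A+(B-A)e^v$, where $A$ is the limit of $g$ as $\Re(v)\to-\infty$ and $B=g(0,s)$. At $u=y=0$, equation \eqref{implicit} gives $e^{\nu U}=1/Y(s)$. At $v=0$ we have $w=\omega$, and differentiating $\phi(w)=s^\mu\Psi(v)$ twice gives $\phi''(\omega)(dw/dv)^2=\mu\kappa s^\mu$. These relations yield \eqref{AB}.

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Since $r_0>0$, the minimum of $\phi_\epsilon$ is negative, while $\phi_\epsilon(t)\to0$ as $t\to a$. So, outside any neighbourhood of $t_\epsilon$, the function $\phi_\epsilon$ exceeds its minimum by a positive amount. For $\epsilon'\in(0,\epsilon_1]$ near $\epsilon$, the function $\phi_{\epsilon'}$ is a convex combination of $\phi_\epsilon$, with weight near $1$, and of $\phi_0$ or $\phi_{\epsilon_1}$. The last two are bounded below, so the gap is locally uniform in $\epsilon$. Hence $t_\epsilon$ is continuous in $\epsilon$, and it is analytic by the implicit function theorem.

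The derivative of $\phi_\epsilon(t_\epsilon)$ with respect to $\epsilon$ is $-r(t_\epsilon)$. It is negative, because $\phi_\epsilon(t_\epsilon)<0<\phi_0(t_\epsilon)$. Thus $\epsilon$, $t_\epsilon$ and $Y(s):=\alpha r_0p_0^{-\alpha}\epsilon s^{-\kappa}>0$ are analytic functions of $s$ on $(0,s(\epsilon_1)]$. As $\epsilon\to0$, Conditions (v) and (vi) force $t_\epsilon\to a$. Since $w^\kappa/(R(w)+wR'(w)/\nu)$ increases for small $w>0$, the point $t_\epsilon$ then corresponds to $w=\omega$. So the new definitions agree with \eqref{Y} and \eqref{X} for small $\epsilon$.

The construction \eqref{P} uses $g$ only near $\Re(v)=-\infty$ and near $v=0$. We continue these two germs in $s$. At $u=y=0$, equation \eqref{implicit} has the simple root $U=-\nu^{-1}\log Y(s)$. Hence $g$ continues along $[0,s(\epsilon_1)]$ as an analytic function of $(u,s,y)$ for small $u$ and $y$. Near $v=0$, the square-root construction in Lemma \ref{normal} gives an analytic solution $t(v,s)$ of
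\[
\phi_\epsilon(t)=s^\mu\Psi(v),\qquad t(0,s)=t_\epsilon,\quad\partial_vt(0,s)>0,
\]
and $g=s^{-\lambda}e^{-\lambda v}q(t)\partial_vt$ provides the continuation. This continues both germs of $\widehat g_N=s^{-N}(g-\sum_{n<N}s^ng_n)$, and hence the $A_{N,\gamma}$.

By Theorem \ref{thm1}, it suffices to consider $\epsilon=x/z$ in a compact subinterval of $(0,\epsilon_1]$. There \eqref{tail2} holds for the first germ with a larger $D$, and the second germ is bounded by $C^{N+1}$ in a fixed disc about $v=0$. By the first paragraph of Appendix \ref{appB},
\[
|P_N|\le C^{N+1}(1+|e^v|)^N,\qquad|\widehat g_N-P_N|\le C^{N+1}|v|^L\quad(|v|\le\delta')
\]
for a fixed small $\delta'>0$.

Take $\mathscr C=\mathbb R$, and now let $\widetilde g$ equal $g$ on $[-\delta',\delta']$ and $0$ elsewhere. The uniform gap and the inequality $e^{-Z\phi_\epsilon}\le e^{-Z\phi_0}+e^{-Z\phi_{\epsilon_1}}$ give
\[
e^{zp(a)}I(z,x)=\cL[\widetilde g]+\cO\left(e^{\kappa\Lambda/\nu-cz}\right).
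\]
Formula \eqref{mono} and Lemma \ref{terms} do not require $s$ to be small. So it remains to estimate $\cL[E_N]$, with $E_N$ as in \eqref{EN}. On the real line, $\Psi(v)-\Psi(0)$ is comparable with $\min(1,v^2)(1+e^{\mu v})$. The preceding bounds and \eqref{gn} therefore give $|E_N|\le C^{N+1}(\Psi(v)-\Psi(0))^{N/\mu}$. By \eqref{gamma},
\[
|\cL[E_N]|\le C^{N+1}\frac{\Gamma(1+N/\mu)}{\Lambda^{N/\mu}}e^{\kappa\Lambda/\nu}\int_{\mathbb R}e^{-\Lambda(\Psi(v)-\Psi(0))/2+\ell v}dv .
\]
The last integral is $\cO(\Lambda^{-1/2})$. Since $\Lambda$ is comparable with $z$, and $z^{-\ell/\mu}\cE(\xi)\ge cz^{-1/2}e^{\kappa\Lambda/\nu}$, this is the required bound. The exponentially small term is absorbed by \eqref{gamma}, as in Section \ref{sec2}.

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Put $\Lambda_0=\xi_0^\mu$. The number $|\Lambda_0s_0^k|=|zs_0^{\mu+k}|$ is a constant multiple of $(|x|/|z|^{\sigma_*})^{(\mu+k)/\kappa}$, and $\vartheta^k$ is comparable with $|z|^{-k/\mu}+|\Lambda_0s_0^k|$. This proves the assertion about $\vartheta$.

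Form $\mathscr C$, $\mathscr C'$ and $\cL$ with $s_0$ and $\xi_0$ in place of $s$ and $\xi$. The proof of \eqref{local} applies to the substitution $w=s_0e^v$. It gives $e^{zp(a)}I=\cL[\widetilde F]+\cO(e^{-c|z|})$, where $\widetilde F$ equals $F(v,s_0e^v)$ on $\mathscr C'$ and $0$ elsewhere, and
\[
F(v,w):=Q(w)\exp\left(\alpha^{-1}\Lambda_0e^{\nu v}(R(w)-1)\right)=\sum_{n=0}^\infty b_n(v)w^n .
\]
By \eqref{mono}, $\cL[b_n(v)(s_0e^v)^n]=T_n^0$.

Let $\varrho=\rho_1(1+|\Lambda_0|)^{-1/k}$. For $|w|\le\varrho$, the second inequality in \eqref{H} shows that the exponent in $F$ has modulus at most $C+C\rho_1^k|\Lambda_0|H(v)$. The same is true at $w=s_0e^v$ with $v\in\mathscr C'$: for $\Re(v)\le1$ use the boundedness of $\Lambda_0s_0^k$, and for $\Re(v)\ge1$ use the first inequality in \eqref{H}. If $\rho_1$ is chosen small enough, then in both cases
\[
|F|\le Ce^{c_*|\Lambda_0|H/2}.
\]
In particular, $|b_n|\le C\varrho^{-n}e^{c_*|\Lambda_0|H/2}$. With $w=s_0e^v$, it follows that
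\[
\widetilde F-\sum_{n=0}^{N-1}b_n(v)w^n=\cO\left((|w|/\varrho)^Ne^{c_*|\Lambda_0|H/2}\right)\qquad(v\in\mathscr C).
\]
Indeed, for $|w|\le\varrho/2$ we sum the tail of the series, and otherwise we estimate each term on the left separately. By \eqref{H}, $|w|/\varrho\le C\vartheta(1+(|\Lambda_0|H)^{1/\mu})$. So the difference is $\cO(\vartheta^Ne^{c_*|\Lambda_0|H})$, and \eqref{weight} gives \eqref{old}.

For the last assertion, \eqref{Y} gives $Y(s)=1-R_ks^k+\cO(s^{k+1})$. Hence
\[
\Lambda=\Lambda_0Y(s)^{-\mu/\kappa}=\Lambda_0+\frac\mu\kappa R_kzs_0^{\mu+k}+o(1),
\]
and $\Lambda_0\to+\infty$ because $\sigma_*>\alpha$. Laplace's method, applied to \eqref{mono} along the real line, gives
\[
\Fi(\alpha,\lambda/\mu;X)\sim(2\pi\mu/\kappa)^{1/2}\Lambda^{\lambda/\mu-1/2}e^{\kappa\Lambda/\nu}\qquad(\Lambda\to\infty,\ |\arg\Lambda|\le\pi/4).
\]
Corollary \ref{cor1} with $N=1$ now shows that $e^{zp(a)}I\sim T_0$. The same formula shows that $T_0/T_0^0\sim e^{\kappa(\Lambda-\Lambda_0)/\nu}$, which has the stated limit.

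\section{Examples}\label{sec6}

\subsection{A cubic exponent without symmetry}
Let
\[
I(z,x)=\int_0^{+\infty}\exp\left(-zt^3+x(t+t^2)\right)dt,\qquad|\arg z|\le\theta_2<\pi/2 .
\]
Here $\mu=3$, $\nu=\lambda=1$, $R(w)=1+w$ and $Q(w)=1$. The classical canonical form is an incomplete Airy integral, which depends on two variables. By Theorem \ref{thm3}, the transitional expansion requires $x=o(|z|^{1/2})$. Formulae \eqref{Y} and \eqref{AB} give
\begin{gather*}
\frac xz=\frac{3\omega^2}{1+2\omega},\qquad s=\omega\left(\frac{1+\omega/2}{1+2\omega}\right)^{1/3},\\
A=(1+2\omega)^{1/3}(1+\omega/2)^{2/3},\qquad B=\frac{(1+2\omega)^{1/3}(1+\omega/2)^{1/6}}{(1+\omega)^{1/2}}.
\end{gather*}
Since $\Fi(\frac13,\frac13;X)=3^{2/3}\pi\Hi(3^{-1/3}X)$, where $\Hi$ is Scorer's function, Corollary \ref{cor2} yields
\[
I(z,x)=\frac{\pi A}{(3z)^{1/3}}\Hi\left((3z)^{2/3}s^2\right)+\frac{\pi(B-A)}{(3z)^{2/3}s}\Hi'\left((3z)^{2/3}s^2\right)+\cO\left(\frac{\cE(\xi)}{|z|^{2/3}}\right),
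\]
uniformly for complex $|x|\le\epsilon_0|z|$. In this example $g_1(v)=(1+e^v)^{-2}$. Its poles at $v=\pm\pi i$ come from the saddle point whose critical value was not matched.

\subsection{Arbitrary real exponents}
For any real $\mu>\nu>0$ and $\Re(\lambda)>0$, let
\[
I(z,x)=\int_0^{+\infty}\exp\left(-zt^\mu+xt^\nu e^{-t}\right)t^{\lambda-1}dt .
\]
Now $R(w)=e^{-w}$, $Q(w)=1$, and
\[
\frac xz=\frac{\mu\omega^\kappa e^\omega}{\nu-\omega},\qquad s=\omega\left(\frac{1+\omega/\kappa}{1-\omega/\nu}\right)^{1/\mu}.
\]
The first two terms of \eqref{T} are $T_0=\mu^{-1}z^{-\lambda/\mu}\Fi(\alpha,\lambda/\mu;X)$ and
\[
T_1=\frac X{\mu z^{(1+\lambda)/\mu}}\left(\xi\Fi\left(\alpha,\frac{\lambda+\nu}\mu;X\right)-\Fi\left(\alpha,\frac{1+\lambda+\nu}\mu;X\right)\right).
\]
The transitional expansion breaks down when $x$ is of order $z^{(\nu+1)/(\mu+1)}$. As $\omega$ runs from $0$ to $\nu$, the ratio $x/z$ increases from $0$ to $+\infty$ with positive derivative. So for each $\epsilon>0$ the function $\phi_\epsilon$ has exactly one positive critical point, which is a non-degenerate minimum. By Theorem \ref{thm2}, the bound \eqref{main} holds for large positive $z$ and $0\le x\le\epsilon_1z$, for every fixed $\epsilon_1$.

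\section{Conclusion}\label{sec7}

Once its argument is adjusted to reproduce one critical value, Fax\'en's integral is a uniform approximant for \eqref{I}. This holds for all real $\mu>\nu>0$ and all phases of $x$, with remainders of the same order in $z$ and $N$ as in Watson's lemma.

Two questions are left open. We have not computed the constants $C$ and $\epsilon_0$, so \eqref{main} is not a numerical error bound of the kind given in \cite{Olver70}. Also, we have continued the expansion beyond the disc $|x|\le\epsilon_0|z|$ only for real integrals. The largest complex region of validity depends on the global geometry of $p$ and $r$, and we have not determined it.

\appendix

\section{Integration paths for Fax\'en's integral}\label{appA}

We prove Lemma \ref{paths}. Put $\chi=\arg\Lambda=\arg X/(1-\alpha)$. By symmetry we may assume $\chi\ge0$. We construct $\mathscr C$, with bounded slope, so that each of its points satisfies one of the inequalities
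\begin{align}
\Re\left(e^{i\chi}\Psi(v)\right)&\ge c\left(|e^v|^\nu+|e^v|^\mu\right),\label{end}\\
\Re\left(e^{i\chi}(\Psi(v)-\Psi(0))\right)&\ge c\min(1,|v|)^2\left(1+|e^v|^\mu\right),\label{sad}
\end{align}
the second being used only when $\chi\le\pi$. Write $\tau=\Re(v)$.

First let $\chi=\pi/2$. Take $v=\tau-i\eta\tanh\tau$, with $0<\eta\le1/\mu$. Then
\begin{align*}
\Re(i\Psi(v))&=e^{\mu\tau}\sin(\mu\eta\tanh\tau)-\alpha^{-1}e^{\nu\tau}\sin(\nu\eta\tanh\tau)\\
&=(e^{\mu\tau}+e^{\nu\tau})\left(\mu\eta\tanh(\tau)\tanh(\kappa\tau/2)+\cO(\eta^3|\tanh\tau|^3)\right).
\end{align*}
For a fixed small $\eta$, this is at least $c\min(1,\tau^2)(e^{\mu\tau}+e^{\nu\tau})$. As $\Psi(0)$ is real, we get \eqref{end} for $\tau\le-1$ and \eqref{sad} for $\tau\ge-1$. The moduli $|\Psi(v)|$ and $|\Psi(v)-\Psi(0)|$ are bounded by constant multiples of the respective right-hand sides. Hence the inequalities persist on this contour, with a smaller $c$, for $|\chi-\pi/2|\le\delta_1$ and some $\delta_1>0$. We take $\delta_1\le\frac12\mu\eta\tanh1$, which ensures \eqref{valley}.

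If $0\le\chi\le\pi/2-\delta_1$, take $\mathscr C=\mathbb R$. Since $\Psi'(v)=\mu e^{\nu v}(e^{\kappa v}-1)$, the difference $\Psi(v)-\Psi(0)$ is comparable there with $\min(1,v^2)(1+e^{\mu v})$. So \eqref{sad} and \eqref{valley} hold.

If $\chi\ge\pi/2+\delta_1$, put $\delta_2=(1-\alpha)\delta_1$ and take the horizontal line $\chi+\mu\Im(v)=\pi/2-\delta_2$. By \eqref{argX}, we have $|\Im(v)|\le\chi/\mu\le5\pi/(4\kappa)$ on this line, and
\[
\frac\pi2+(1-\alpha)\delta_2\le\chi+\nu\Im(v)=(1-\alpha)\chi+\alpha\left(\frac\pi2-\delta_2\right)\le\frac{3\pi}2-\frac{(1-\alpha)\pi}4 .
\]
Thus both terms of $e^{i\chi}\Psi(v)$ lie in a fixed closed subsector of the right half-plane. This gives \eqref{end} and \eqref{valley}.

The right-hand sides of \eqref{end} and \eqref{sad} are at least $2c_*H(v)$ for a small constant $c_*$. Hence the integral in \eqref{weight} is at most $C|\Lambda|^{\ell/\mu}(J_1+|e^{\kappa\Lambda/\nu}|J_2)$, where
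\[
J_1=\int_{\mathbb R}e^{-c|\Lambda|(e^{\nu\tau}+e^{\mu\tau})+\ell\tau}d\tau,\qquad J_2=\int_{\mathbb R}e^{-c|\Lambda|\min(1,\tau^2)(1+e^{\mu\tau})+\ell\tau}d\tau,
\]
and the term with $J_2$ is absent when $\chi>\pi$. For $|\Lambda|\le1$, both integrals are $\cO(|\Lambda|^{-\ell/\mu})$. For $|\Lambda|\ge1$, we have $J_1=\cO(|\Lambda|^{-\ell/\nu})$ and $J_2=\cO(|\Lambda|^{-1/2})$. Since $|\Lambda|=|\xi|^\mu$, this proves \eqref{weight}.

\section{The interpolation estimate}\label{appB}

We prove Lemma \ref{interp}. Note that $L\le1+N/h$, so factors $C^L$ can be absorbed into $C^{N+1}$. This paragraph uses only \eqref{tail2} and the bound $|\widehat g_N|\le C^{N+1}$ in a fixed disc about $v=0$. Since $K\le N$, \eqref{tail2} gives $|P^0|\le C^{N+1}(1+|e^v|)^N$. Thus $e^{-Kv}(\widehat g_N-P^0)$ is bounded by $C^{N+1}$ in a fixed disc in the local coordinate $e^{hv}-1$. Cauchy's inequality gives $|d_j|\le C^{N+1+j}$ for all $j$. As $K+(L-1)h\le N$, the bound for $P_N$ follows. Summing the terms with $j\ge L$, we also get
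\[
|\widehat g_N-P_N|\le C^{N+1}|v|^L\qquad(|v|\le\delta')
\]
for a fixed small $\delta'>0$. This is the second assertion of the lemma near $v=0$.

For $\Re(v)\le-D$, \eqref{tail2} gives $|\widehat g_N-P^0|\le C^{N+1}|e^{v+D}|^K$, and the bound for $d_j$ gives $|P_N-P^0|\le C^{N+1}|e^v|^K$. This proves the second assertion there. At all remaining points,
\[
|e^v|^K(1+|e^v|)^{N-K}\min(1,|v|)^L\ge c^{N+1}(1+|e^v|)^N,
\]
so it follows from \eqref{tail1} and the bound for $P_N$.

\section{The cases $\nu=0$ and $r_0=0$}\label{appC}

If $\nu=0$, remove the factor $e^{xr(a)}$ from \eqref{I} and replace $r$ by $r-r(a)$. If $r$ now vanishes identically, the integral is covered by \cite{Olver70}. Otherwise, let $\nu>0$ be the exact order of $r$ at $a$, and let $r_0\ne0$ be its leading coefficient. If $\nu<\mu$, Theorem \ref{thm1} applies.

If $\nu\ge\mu$, no saddle point approaches $a$. Put $\zeta=r_0p_0^{-\nu/\mu}x/z$, $w=ue^U$ and $y=\zeta u^{\nu-\mu}$. The equation $\phi(w)=u^\mu$ becomes $e^{\mu U}-ye^{\nu U}R(ue^U)=1$, which has an analytic solution $U(u,y)=\cO(y)$ near the origin. Hence
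\[
w^{\lambda-1}Q(w)dw=u^{\lambda-1}\sum_{j,m\ge0}G_{j,m}u^jy^m\,du
\]
with a convergent double series. Localise as in \eqref{local}, using the ray $\arg u=-\theta/\mu$. For small $\zeta$, the terms with $\gamma:=j+m(\nu-\mu)\ge N$ sum to $\cO(|u|^N)$, and the coefficients $G_{j,m}\zeta^m$ of the other terms are absolutely summable. Termwise integration gives
\[
e^{zp(a)}I(z,x)=\frac1\mu\sum_{j,m:\ \gamma<N}G_{j,m}\zeta^m\frac{\Gamma((\gamma+\lambda)/\mu)}{z^{(\gamma+\lambda)/\mu}}+\cO\left(|z|^{-(N+\ell)/\mu}\right),
\]
uniformly for $|x|\le\epsilon_0|z|$.

\end{document}
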